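\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\title{Classification of rational consistent lattice equations without the Adler-Bobenko-Suris assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the rational lattice equations $y=f(x,u,v;\alpha,\beta)$ that are consistent around the cube, without assuming affine linearity, symmetry or the tetrahedron property. Up to a common M\"obius transformation they are the Adler-Bobenko-Suris equations, five two-parameter families derived from these, and an explicit list of linearizable equations. This solves a problem posed by Field, and shows that three families are missing from his classification of equations with directed edges.
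\end{abstract}

\section{Introduction}

A difference equation on a quadrilateral is called three-dimensionally consistent if it can be imposed on all six faces of a cube without contradiction. This property produces B\"acklund transformations and a Lax pair from the equation alone \cite{NW,BS,N}, and it has become a standard definition of integrability. One would therefore like to know every equation that has it.

Adler, Bobenko and Suris (``ABS'') \cite{ABS1} found all such equations under three assumptions: affine linearity, the symmetry of the square, and the tetrahedron property. Field \cite{F} weakened the second assumption by giving the edges a direction, and added two equations, B1 and B2. He left open the classification with no symmetry assumption. Hietarinta \cite{H04} had earlier raised the problem with neither symmetry nor the tetrahedron property.

Parts of the problem have since been treated. In \cite{ABS2} systems of six affine linear equations with non-degenerate biquadratics are classified, and Boll \cite{B} treated the degenerate systems with the tetrahedron property. Both works allow a separate M\"obius transformation at each vertex of the cube, so neither decides which systems come from one equation repeated through the lattice. Hietarinta found a consistent equation without the tetrahedron property \cite{H04}, later linearized in \cite{RJGT}. He also carried out computer searches among symmetric equations \cite{H05} and among homogeneous quadratic ones \cite{H19}. Linear equations were studied by Atkinson \cite{A}. All of this work assumes affine linearity.

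Here all three assumptions are removed, and we ask only that the fourth vertex be a rational function of the other three. We prove that \textbf{a consistent equation is then linearizable, or is in the ABS list, or is B1, B2 or one of}
\begin{align*}
\text{B3}:&\quad a(x-v+t)(u-y+t)-b(x-u+s)(v-y+s)+\delta ab(a-b)=0,\\
\text{B4}:&\quad as(tx-v)(tu-y)-bt(sx-u)(sv-y)=0,\\
\text{B5}:&\quad \Big(a-\frac1a\Big)\Big(txu+\frac{vy}{t}\Big)-\Big(b-\frac1b\Big)\Big(sxv+\frac{uy}{s}\Big)-\Big(\frac ab-\frac ba\Big)(xy+uv)=0,
\end{align*}
where $(a,s)$ and $(b,t)$ are the parameters of the two lattice directions. The linearizable cases are also determined. The equations B3--B5 are forms of the Nijhoff-Quispel-Capel equation \cite{NQC} and its degenerations. The new result is that the list is complete.

Section \ref{review} recalls what is needed from ABS, and section \ref{change} states our assumption and the theorem. The proof occupies sections \ref{analysis} and \ref{class}. Consequences, including the correction to \cite{F}, are discussed in section \ref{disc}.

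\section{A review of the ABS assumptions and results}\label{review}

Fields $x,u,v,y\in\PP^1$ sit at the corners of a quadrilateral, with $x$ opposite $y$. The edges $xu$ and $vy$ carry a parameter $\alpha$, and the edges $xv$ and $uy$ carry $\beta$. An equation $y=f(x,u,v;\alpha,\beta)$ is placed on the cube by
\begin{equation}\label{cube}
x_{ij}=f(x,x_i,x_j;\alpha_i,\alpha_j),\qquad x_{123}=f(x_k,x_{ik},x_{jk};\alpha_i,\alpha_j),
\end{equation}
where $i<j$ and $\{i,j,k\}=\{1,2,3\}$. It is \emph{consistent} if the three values of $x_{123}$ agree identically. We write $A,B,C$ for the faces through $x$ in the planes $12$, $13$, $23$, and $\bar A,\bar B,\bar C$ for the opposite faces. A label $ij$ on a function of $(\alpha,\beta)$ means its value at $(\alpha_i,\alpha_j)$, and a label $i$ on a function of $\alpha$ means its value at $\alpha_i$.

The assumptions of \cite{ABS1} are these.

\smallskip\noindent\textbf{1] Linearity.} The equation is $Q=0$, with $Q$ affine in each field.

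\noindent\textbf{2] Symmetry.} $Q(x,u,v,y;\alpha,\beta)=\pm Q(x,v,u,y;\beta,\alpha)=\pm Q(u,x,y,v;\alpha,\beta)$.

\noindent\textbf{3] Tetrahedron property.} $x_{123}$ does not depend on $x$.

\smallskip\noindent Field's assumption $2'$ has $-\alpha$ in place of $\alpha$ in the last member of 2]. With $a=a(\alpha)$, $b=a(\beta)$ and $\delta\in\{0,1\}$, the ABS list is
\begin{align*}
\text{Q1}_\delta:\ & a(x-v)(u-y)-b(x-u)(v-y)+\delta ab(a-b),\\
\text{Q2}:\ & \text{Q1}_0+ab(a-b)(x+u+v+y-a^2+ab-b^2),\\
\text{Q3}_\delta:\ & (a-\tfrac1a)(xu+vy)-(b-\tfrac1b)(xv+uy)
 -(\tfrac ab-\tfrac ba)\big(xy+uv+\tfrac\delta4(a-\tfrac1a)(b-\tfrac1b)\big),\\
\text{Q4}:\ & \sn a\,(xu+vy)-\sn b\,(xv+uy)-\sn(a-b)\big(xy+uv-\sn a\sn b\,(1+k^2xuvy)\big),\\
\text{H1}:\ & (x-y)(u-v)+b-a,\\
\text{H2}:\ & (x-y)(u-v)+(b-a)(x+u+v+y+a+b),\\
\text{H3}_\delta:\ & a(xu+vy)-b(xv+uy)+\delta(a^2-b^2),
\end{align*}
together with $\text{A1}_\delta=\text{Q1}_\delta(x,-u,-v,y)$ and $\text{A2}=uv\,\text{Q3}_0(x,1/u,1/v,y)$.

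Let $Q$ be affine in each field, irreducible, and dependent on all four fields. To each pair of corners belongs a nonzero \emph{biquadratic}, for example $Q^{xu}=Q_vQ_y-QQ_{vy}$. It is the determinant of the M\"obius map $v\mapsto y$. We regard it as a form of bidegree $(2,2)$ on $\PP^1\times\PP^1$, so a drop in degree is a factor at infinity. A component $x=c$ or $u=c$ is called a \emph{line}, and any other component is called \emph{slanted}. On $Q=0$,
\begin{equation}\label{ratio}
Q_v/Q_u=Q^{xu}/Q^{xv},
\end{equation}
and likewise after any permutation of the corners. The \emph{discriminant at $x$} of a biquadratic $h(x,u)$ is $h_u^2-2hh_{uu}$. We use three published facts, none of which needs a symmetry assumption.

\smallskip\noindent\textbf{(F1)} \cite[Lemma 1]{ABS2}. Biquadratics of $Q$ that meet at a corner have the same discriminant there.

\smallskip\noindent\textbf{(F2)} \cite[Proposition 2]{ABS1}. The tetrahedron property implies $A_{x_2}B_{x_1}C_{x_3}=-A_{x_1}B_{x_3}C_{x_2}$.

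\smallskip\noindent\textbf{(F3)} \cite[sections 4--6]{ABS2}. Up to a M\"obius map and a constant factor, every quartic is one of the polynomials $r$ below. For Q1--Q4 one has $(Q^{xu},Q^{vy},Q^{xv},Q^{uy})=\kappa\,(H_a,H_a,-H_b,-H_b)$, where $\kappa$ is a constant and $H_a$ has no lines and has discriminant $r$.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
 & $r$ & $H_a(x,u)$ & $G$\\\hline
Q1$_\delta$ & $\delta$ & $\frac{(x-u)^2-\delta a^2}{2a}$ & $PGL_2$ ($\delta=0$); $\pm x+c$ ($\delta=1$)\\[3pt]
Q2 & $x$ & $\frac{(x-u)^2-2a^2(x+u)+a^4}{4a}$ & trivial\\[3pt]
Q3$_\delta$ & $x^2-\delta$ & $\frac{a(x^2+u^2)-(1+a^2)xu}{1-a^2}+\frac{\delta(1-a^2)}{4a}$ & $cx^{\pm1}$ ($\delta=0$); $\pm x$ ($\delta=1$)\\[3pt]
Q4 & $(x^2-1)(k^2x^2-1)$ & $\frac{\sn^2\!a\,(1+k^2x^2u^2)+2\sn'\!a\,xu-x^2-u^2}{2\sn a}$ & $\pm x,\ \pm1/(kx)$\\[3pt]\hline
\end{tabular}
\end{center}
Every biquadratic without lines whose discriminant at $x$ is $r$ equals $H_a(x,gu)$ for some $a$ and some $g\in SL_2$, acting on forms. For Q2, Q3$_1$ and Q4 one may take $g=1$ if both discriminants equal $r$. Biquadratics have $SL_2\times SL_2$ invariants $i_2,i_3$ of degrees 2 and 3, where $i_3$ is the determinant of the coefficient matrix. Neither vanishes on $H_a$ for generic $a$.

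\smallskip
The last column lists the group $G$ of M\"obius maps whose $SL_2$ matrices fix the form $r$. Applied to both variables, they preserve $H_a$.

\section{A change of assumptions}\label{change}

We replace 1], 2] and 3] by one condition.

\smallskip\noindent$\mathbf{1'}$\textbf{] Rationality.} The parameters range over a connected complex manifold $\Lambda$ of any dimension. The function $f$ is rational in $x,u,v$, depends on each of them, and has coefficients meromorphic on $\Lambda\times\Lambda$.

\smallskip
Statements below refer to generic values of the parameters, and we shrink $\Lambda$ when a branch has to be chosen.

Since no relation between $f(x,u,v;\alpha,\beta)$ and $f(x,v,u;\beta,\alpha)$ is assumed, the two directions of each coordinate plane must be ordered. The choice $i<j$ in (\ref{cube}) loses no multidimensionally consistent equation: however the six planes of $\mathbb Z^4$ are ordered, some three directions are ordered transitively. Numbering the directions backwards exchanges the two functions above and preserves consistency. We call this \emph{reversal}.

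Let $g_\alpha$ be commuting M\"obius maps, each of which preserves $Q=0$ when applied to all four fields. The \emph{twist} of $Q$ is $Q(x,g_\alpha u,g_\beta v,g_\alpha g_\beta y)$. It results from the substitution $x(n)\mapsto\prod_i g_i^{n_i}x(n)$ on the lattice, so twisting preserves consistency and the tetrahedron property. With $s=s(\alpha)$ and $t=s(\beta)$, put
\[
Q^+=Q(x,u-s,v-t,y-s-t),\qquad Q^\times=Q\big(x,u/s,v/t,y/(st)\big).
\]

\medskip\noindent\textbf{Theorem.} \emph{Let $f$ satisfy $1'$ and be consistent. Near a generic point of $\Lambda$, one constant M\"obius transformation of all the fields brings $y=f$ to one of the following forms, in which all parameters are analytic functions.}
\begin{itemize}
\item[(i)] \emph{An equation of the ABS list.}
\item[(ii)] \emph{One of} $\text{B1}=\text{H1}^+$, $\text{B2}=\text{H3}_0^\times$, $\text{B3}=\text{Q1}_\delta^+$, $\text{B4}=\text{Q1}_0^\times$, $\text{B5}=\text{Q3}_0^\times$.
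\item[(iii)] \emph{Hietarinta's equation}
\begin{equation}\label{hiet}
(x-e_\beta)(u-o_\alpha)(v-e_\alpha)(y-o_\beta)=(x-e_\alpha)(u-e_\beta)(v-o_\beta)(y-o_\alpha).
\end{equation}
\item[(iv)] \emph{One of the linear equations}
\begin{align*}
\text{L1}:&\quad [\xi_\alpha,\xi_\beta]\,y-[\xi_\alpha,\eta_\beta]\,u-[\eta_\alpha,\xi_\beta]\,v+[\eta_\alpha,\eta_\beta]\,x=0,\\
\text{L2}:&\quad y=p_\beta u+q_\alpha v-p_\beta q_\alpha x,\\
\text{L3}:&\quad y=u+v-x+d(\alpha,\beta),
\end{align*}
\emph{or, when constants solve} L1 \emph{or} L2\emph{, the twist} $\text{L1}^+$ \emph{or} $\text{L2}^+$\emph{. Here $\xi_\alpha,\eta_\alpha$ form a basis of $\CC^2$ and $[\ ,\,]$ is the determinant.}
\item[(v)] \emph{A monomial equation $y=c(\alpha,\beta)\,u^mv^nx^{-mn}$ with nonzero integers $m,n$, where $c$ is independent of $\beta$ unless $m=1$, and independent of $\alpha$ unless $n=1$.}
\end{itemize}
\emph{Conversely, each of these equations that satisfies $1'$ is consistent.}

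\medskip
The converse is proved for (i) in \cite{ABS1,ABS2} and for (iii) in \cite{H04}. For (ii) it follows by twisting, and for (iv) and (v) it is checked in section \ref{lin}.

\section{Derivation: Analysis}\label{analysis}

\subsection{Equations of higher degree}

When $f$ has higher degree, consistency gives two decompositions of one rational function, the situation studied by Ritt \cite{R}. Here the decompositions vary in a family, which makes them easy to compare.

\begin{lemma}\label{rigid}
Let $R_s$ be a connected analytic family of rational maps of $\PP^1$ of the same degree. Suppose that for generic $(s,t)$ some nonconstant rational map $F$ of degree at most $D$ factors through both $R_s$ and $R_t$. Then all the $R_s$ have the same fibres.
\end{lemma}
\begin{proof}
Fix a generic $s$ and two points $z_0,z_0'$ in a generic fibre of $R_s$. For $t$ near $s$, let $\theta_t$ be the local solution of $R_t\circ\theta_t=R_t$ that is defined near $z_0$, is continuous in $t$, and has $\theta_s(z_0)=z_0'$. For generic $t$ close to $s$, the map $\psi=\theta_s^{-1}\theta_t$ is close to the identity and satisfies $F\circ\psi=F$. On a small disc, two of the points $z,\psi(z),\dots,\psi^D(z)$ must then coincide. Hence $\psi^n=\mathrm{id}$ for some $1\le n\le D$.

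The function $z+\psi(z)+\dots+\psi^{n-1}(z)$ is $\psi$-invariant. It is also injective, being close to $nz$. So $\psi=\mathrm{id}$ and $\theta_t=\theta_s$. Thus the fibres are locally constant, and hence constant by analyticity.
\end{proof}

\begin{prop}\label{higher}
If $f$ has degree greater than one in some field, then it is M\"obius equivalent to $c(\alpha,\beta)u^mv^nx^{-mn}$.
\end{prop}
\begin{proof}
By reversal we may assume one of two cases.

(I) $f$ has degree $d\ge2$ in $v$. Put $R(x,u;\alpha)[v]=f(x,u,v;\alpha,\alpha_3)$. Let $(p,p_1,p_2,p_{12})=(x,x_1,x_2,x_{12})$, $(z,z_1,z_2,z_{12})=(x_3,x_{13},x_{23},x_{123})$, and $(\lambda_1,\lambda_2,\gamma)=(\alpha_1,\alpha_2,\alpha_3)$.

(II) $f$ has degree one in $u$ and $v$, and degree $d\ge2$ in $x$. Solve $y=f(x,u,v;\alpha_1,\beta)$ as $v=R(u,y;\beta)[x]$. This has degree $d$ in $x$ and degree one in $u$ and $y$. Let $(p,p_1,p_2,p_{12})=(x_1,x_{12},x_{13},x_{123})$, $(z,z_1,z_2,z_{12})=(x,x_2,x_3,x_{23})$, and $(\lambda_1,\lambda_2,\gamma)=(\alpha_2,\alpha_3,\alpha_1)$.

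In both cases $p,p_1,p_2,z$ are independent, $R$ depends on both of its first two arguments, and
\begin{equation}\label{BT}
\begin{gathered}
p_{12}=f(p,p_1,p_2;\lambda_1,\lambda_2),\qquad z_{12}=f(z,z_1,z_2;\lambda_1,\lambda_2),\\
z_i=R(p,p_i;\lambda_i)[z],\qquad z_{12}=R(p_1,p_{12};\lambda_2)[z_1]=R(p_2,p_{12};\lambda_1)[z_2].
\end{gathered}
\end{equation}
The dependence of $R$ on $\gamma$ is suppressed.

\emph{Step 1: the fibres of $R$ are fixed.} The map $z\mapsto z_{12}$ has degree $d^2$ and factors through $z_1$ and $z_2$. By Lemma \ref{rigid}, the fibres of $R(p,p_1;\lambda_1)$ depend only on $p$ and $\gamma$. Two points $z,\tilde z$ of one fibre give the same $z_1,z_2,z_{12}$. As $p_1,p_2$ vary, $z_1,z_2$ take generic values, so $f(z,\cdot,\cdot\,;\lambda_1,\lambda_2)=f(\tilde z,\cdot,\cdot\,;\lambda_1,\lambda_2)$ identically. This confines $\tilde z$ to a finite set that does not involve $p$ or $\gamma$. Hence $R=M(p,p_1;\lambda_1)\circ\phi$, with $M$ M\"obius and $\phi$ a fixed map of degree $d$.

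\emph{Step 2: $\phi$ is a power.} Now $z_2=\mu(z_1)$ for a M\"obius map $\mu$, and
\[
R(p_1,p_{12};\lambda_2)=R(p_2,p_{12};\lambda_1)\circ\mu.
\]
These two maps have the same critical values, and $p_1,p_2,p_{12}$ are independent because $f$ depends on $x$. So the critical values of $R(p,p_1;\lambda_1)$ depend only on $p_1$ and $\gamma$. If $\phi$ had three critical values, this would make $M$ independent of $p$. So it has two, and after a common M\"obius transformation we may take $\phi=z^d$.

The map $\mu$ preserves the critical set $\{0,\infty\}$, and it is the identity when $(p_2,\lambda_2)=(p_1,\lambda_1)$. It is therefore a scaling, and
\[
R=k(p,p_1;\lambda_1)\,K(p,z),\qquad K\text{ a M\"obius function of }z^d.
\]

\emph{Step 3: $K$ is a monomial in $z$.} Suppose not. Inverting all the fields if necessary, we may normalize $K(p,0)=1$. Then $k$ is a critical value, so $k=V(p_1)$, with $V$ nonconstant. Put $\nu=K(p,z)$. The last equation of (\ref{BT}) says that $K(p_1,V(p_1)\nu)=K(p_2,V(p_2)\nu)$. So $K(p,z)=N(z/V(p))$, where $N(\zeta)$ is a M\"obius function of $\zeta^d$ with $N(0)=1$. The second equation of (\ref{BT}) becomes
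\[
f\big(V(p)\zeta,\,V(p_1)N(\zeta),\,V(p_2)N(\zeta)\big)=V(p_{12})\,N(N(\zeta)).
\]
Thus $f(\sigma x,\tau u,\tau v)$ is a constant multiple of $f$ whenever $(\sigma,\tau)=(\zeta/\zeta_0,N(\zeta)/N(\zeta_0))$. The pairs with this property form an algebraic subgroup of $(\CC^*)^2$. No power of $N$ is a monomial, so the subgroup is the whole torus. Hence $N(N(\zeta))=c\,\zeta^jN(\zeta)^l$ for some integers $j,l$.

It follows that every zero or pole of $N$ in $\CC^*$ equals $N(0)$ or $N(\infty)$. If $N(\infty)\in\CC^*$, there are $2d>2$ such points. Otherwise there are $d>1$ of them and only $N(0)$ is available. Both alternatives are impossible.

\emph{Step 4.} We now have $R=k(p,p_1;\lambda_1)z^n$ with $n=\pm d$, and (\ref{BT}) gives
\[
f(\zeta x,\zeta^nu,\zeta^nv)=\zeta^{n^2}f(x,u,v).
\]
In case (II) the equation is $v=k(u,y)x^n$, so $k$ is a function of $y/u^n$. This contradicts its having degree one in $u$.

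In case (I) we get $f=\kappa(u/x^n)\,v^n$ with $\kappa$ rational. Put $w_i=x_i/x^n$ and $\eta(w)=\kappa_{12}(w)w^{-n}$. Comparing $\bar A$ with $\bar C$ gives
\[
\kappa_{12}(\kappa_{13}(w_1))\,\kappa_{23}(w_2)^n=\kappa_{23}\big(\eta(w_1)w_2^n\big)\,\kappa_{13}(w_1)^n.
\]
If $\eta$ is constant, $\kappa$ is a monomial. Otherwise $\kappa_{23}(\eta(w_1)w_2^n)$ is a function of $w_1$ times a function of $w_2$, so $\kappa$ has no zero or pole in $\CC^*$ and is again a monomial.
\end{proof}

\subsection{Biquadratics on the cube}

From here on the equation is $Q=0$, with $Q$ irreducible and affine in each field. Any vertex of the cube and its three neighbours can then serve as initial data. We say that $Q$ \emph{splits as $xy|uv$} if $Q=P_1(x,y)R_1(u,v)+P_2(x,y)R_2(u,v)$.

\begin{lemma}\label{split}
The following are equivalent, for any labelling of the corners:
\begin{itemize}
\item[(a)] $Q$ splits as $xy|uv$;
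\item[(b)] on $Q=0$, the ratio $Q_v/Q_u$ depends only on $u,v$;
\item[(c)] $Q^{xu},Q^{xv},Q^{uy},Q^{vy}$ consist of lines.
\end{itemize}
\end{lemma}
\begin{proof}
Under (a), the matrix of the map $v\mapsto y$ is a matrix depending on $x$ times a matrix depending on $u$. The other three pairs are treated alike, which gives (c).

Under (c), equation (\ref{ratio}) gives $Q_v/Q_u=Q^{xu}/Q^{xv}=Q^{uy}/Q^{vy}$, and each quotient is a product of functions of one variable. If the first quotient does not involve $x$, then (b) holds. Otherwise we have a nontrivial relation $f_0(x)f_1(u)f_2(v)f_3(y)=1$ on $Q=0$. Its logarithmic differential is proportional to $dQ$, which again gives (b).

Under (b), the curve $Q(\cdot,u,v,\cdot)=0$ stays fixed as $(u,v)$ follows a direction field. So the linear map from $\PP^1\times\PP^1\subset\PP^3$ to such curves has an image of dimension at most one. Its rank is then at most two, which is (a).
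\end{proof}

Comparing biquadratics along the edges of the cube is the method of \cite{ABS1,ABS2,B}. The next lemma makes such a comparison with no non-degeneracy hypothesis, using the Lax matrices of \cite{BS,N}. It holds at every vertex, with the three faces taken in any order. We call $A$ the \emph{base}.

\begin{lemma}\label{lax}
\begin{itemize}
\item[(a)] If $B^{xx_1}$ has a slanted component that $A^{xx_1}$ lacks, then $A$ splits as $xx_1|x_2x_{12}$.
\item[(b)] If $x=c$ is a line of neither $A^{xx_1}$ nor $A^{xx_2}$, then it has the same multiplicity in $B^{xx_1}$ and $C^{xx_2}$.
\item[(c)] If this multiplicity is positive, then $B|_{x=c}$ and $C|_{x=c}$ have a common linear factor in $x_3$.
\end{itemize}
\end{lemma}
\begin{proof}
The faces $B,\bar C,C,\bar B$ define M\"obius maps $x_3\mapsto x_{13}\mapsto x_{123}$ and $x_3\mapsto x_{23}\mapsto x_{123}$. Their matrices have coprime entries, and their determinants are biquadratics on the edges of $A$. Consistency says that, on $A=0$,
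\[
L_{\bar C}(x_1,x_{12})\,L_B(x,x_1)=\lambda\,L_{\bar B}(x_2,x_{12})\,L_C(x,x_2).
\]
Let $\Gamma$ be the component in (a) or the line in (b). Take $(x,x_1)$ generic on $\Gamma$, and $x_2$ generic. Near such a point $x,x_1,x_2$ are coordinates on $A=0$, and $x_{12}$ is a nonconstant M\"obius function of $x_2$. So $L_{\bar C}$ is invertible there.

In (a), $L_C$ is invertible too, while $L_B$ has rank one. Hence $L_{\bar B}$ is singular, and the curve $A(x,x_1,\cdot,\cdot)=0$ is the same for all $(x,x_1)\in\Gamma$. A slanted curve spans at least a plane in $\PP^3$, so the linear map $(x,x_1)\mapsto A(x,x_1,\cdot,\cdot)$ has rank two.

In (b), $x_{12}$ also depends on $x_1$, so $L_{\bar B}$ is invertible. As $L_B$ and $L_C$ are nonzero, $\lambda$ has neither a zero nor a pole on $x=c$. Taking determinants proves (b).

In (c), $L_B(c,x_1)$ and $L_C(c,x_2)$ have rank one and the same kernel. Since $x_1,x_2$ are independent, this kernel is constant.
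\end{proof}

\begin{lemma}\label{tet}
Suppose that on every edge of the cube the two biquadratics are proportional. Then either the tetrahedron property holds or $Q$ splits as $xv|uy$.
\end{lemma}
\begin{proof}
Let $w=x_{123}(x,x_1,x_2,x_3)$. Computed from $\bar A$, the derivative $w_x$ is a sum of two terms, one through $x_{13}$ and one through $x_{23}$. The second is $w_{x_2}C_x/C_{x_2}$, and the ratio of the first to the second is
\[
\rho=\frac{\bar A_{x_{13}}}{\bar A_{x_{23}}}\cdot\frac{B_x}{B_{x_{13}}}\cdot\frac{C_{x_{23}}}{C_x}.
\]
By (\ref{ratio}), $\rho$ is the product of the quotients of biquadratics on the three edges at $x_3$, so it is constant. The same argument applies to $\bar C$, and therefore
\[
w_x=(1+\rho)\,w_{x_2}C_x/C_{x_2}=(1+\rho')\,w_{x_2}A_x/A_{x_2}
\]
with $\rho'$ constant. If $w_x\ne0$, then $A_x/A_{x_2}$ is independent of $x_1$, and Lemma \ref{split} applies.
\end{proof}

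\begin{prop}\label{three}
One of the following holds.
\begin{itemize}
\item[(Q)] There is a biquadratic $h_\alpha$ without lines such that $Q^{xu},Q^{vy}$ are multiples of $h_\alpha$, and $Q^{xv},Q^{uy}$ are multiples of $h_\beta$.
\item[(H)] There is a M\"obius map $g_\alpha$ such that each edge biquadratic consists of one line in each variable and the graph of $g_\alpha$ (on $xu,vy$) or of $g_\beta$ (on $xv,uy$).
\item[(S)] $Q$ splits as $xy|uv$.
\end{itemize}
\end{prop}
\begin{proof}
If (S) fails, some edge biquadratic has a slanted component. By reversal let it be $Q^{xu}$ or $Q^{vy}$. Then $Q$ does not split as $xv|uy$, by Lemma \ref{split}.

The four edges of the cube in direction 2 pair each of $Q^{xv}_{12},Q^{uy}_{12}$ with each of $Q^{xu}_{23},Q^{vy}_{23}$. By Lemma \ref{lax}(a), every slanted component of the last two is a component of the first two. So $Q$ does not split as $xu|vy$ either, and the converse inclusion follows. All four biquadratics thus have the same reduced slanted part $\Gamma$, which depends only on $\alpha_2$.

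If $\Gamma$ has bidegree $(2,2)$, we have (Q). If it has bidegree $(1,2)$ or $(2,1)$, it is irreducible, and each edge has a discriminant that is a square at one end and a non-square at the other. The edges $xu$ and $uy$ then contradict (F1) at $u$.

If $\Gamma$ has bidegree $(1,1)$, each edge biquadratic is either $\Gamma^2$, with zero discriminants, or $\Gamma$ times two lines, with nonzero discriminants. By (F1) all four are of the same kind, which gives (Q) or (H).
\end{proof}

\section{Derivation: Classification}\label{class}

\subsection{Lattice equations of case (Q)}

\begin{lemma}\label{unique}
Suppose that $Q^{xu}$ has no lines. Then the quotient $Q^{xu}/Q^{xv}$ determines $Q$ up to a constant factor and a M\"obius transformation of $y$. Moreover $Q^{xu}(x,u)\ne-Q^{xv}(x,u)$.
\end{lemma}
\begin{proof}
Write $Q=P_0+yP_1$. For every $x\in\PP^1$ the forms $P_0,P_1$ in $(u,v)$ are independent, since otherwise $Q^{xu}$ would contain a line. Suppose that a form of degree $(1,1,1)$ equals $m_0(x)P_0+m_1(x)P_1$. Then the rational functions $m_i$ have no poles on $\PP^1$, so they are constant.

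For generic $x$, the pencil spanned by $P_0,P_1$ consists of the integral curves of
\begin{equation}\label{ode}
du/Q^{xu}+dv/Q^{xv}=0.
\end{equation}
This proves the first claim. If the second failed, $u=v$ would be an integral curve. Then $u-v$ and $x(u-v)$ would span the constant combinations of $P_0,P_1$, and $Q$ would be reducible.
\end{proof}

In case (Q) the equation does not split as $xv|uy$, so Lemma \ref{tet} gives the tetrahedron property. Write $Q^{xu}/Q^{xv}=\chi(\alpha,\beta)\,h_\alpha/h_\beta$. By (F2), $\chi_{12}\chi_{23}=-\chi_{13}$, so after rescaling $h_\alpha$ we have $\chi=-1$. By (F1), the discriminant $r(x)$ of $h_\alpha$ is then independent of $\alpha$.

Bring $r$ to one of the forms in (F3), let $Q^0$ be the corresponding equation, and write $h_\alpha=H_{a(\alpha)}(x,g_\alpha u)$. By the second part of Lemma \ref{unique}, applied in the variables $g_\alpha u$ and $g_\beta v$, the function $a(\alpha)$ is not constant. By the first part,
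\[
Q=Q^0(x,g_\alpha u,g_\beta v,My)
\]
up to a factor, for some $M(\alpha,\beta)\in SL_2$.

Since $Q^{vy}$ is a multiple of $h_\alpha$, we have $H_a(g_\beta v,Mg_\alpha^{-1}y)=\sigma H_a(v,y)$ for some constant $\sigma$. The invariants $i_2,i_3$ give $\sigma^2=\sigma^3=1$, so $\sigma=1$. Comparing discriminants shows that $g_\beta\in G$. Hence $H_a(g_\beta v,Mg_\alpha^{-1}y)$ is proportional to $H_a(g_\beta v,g_\beta y)$. The coefficient matrix of $H_a$ is invertible, so $M=g_\beta g_\alpha$ as M\"obius maps. In the same way $Q^{uy}$ gives $M=g_\alpha g_\beta$.

Thus the $g_\alpha$ form a connected commuting family in $G$, and $Q$ is the corresponding twist. There are four possibilities.
\begin{itemize}
\item For Q2, Q3$_1$ and Q4, both discriminants of $h_\alpha$ equal $r$. By (F3) we could have taken $g_\alpha=1$, so $Q=Q^0$.
\item For Q3$_0$, either the $g_\alpha$ are scalings, giving B5, or $g_\alpha=c_\alpha/x$. In the second case commutativity makes $c$ constant, and a scaling gives A2.
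\item For Q1$_1$, either the $g_\alpha$ are translations, giving B3, or $g_\alpha=c_\alpha-x$. In the second case $c$ is constant, and a translation gives A1$_1$.
\item For Q1$_0$, a nontrivial family lies in the identity component of the centralizer of one of its members. It is conjugate to a family of translations or of scalings, giving B3 or B4.
\end{itemize}

\subsection{Lattice equations of case (H)}

The following computation is used here and in the next subsection.

\begin{lemma}\label{T}
Let $\nu_{ij}=-\nu_{ji}$ and $\sigma_k$ be nonzero constants, and suppose that
\[
T_k=t_k+\frac{\nu_{ij}(t_i-t_k)(t_j-t_k)}{\sigma_k\,[\nu_{ik}(t_j-t_k)-\nu_{jk}(t_i-t_k)]}
\]
is the same function of $t_1,t_2,t_3$ for $k=1,2,3$. Then $\nu_{12}+\nu_{23}+\nu_{31}=0$ and all $\sigma_k=1$.
\end{lemma}
\begin{proof}
The poles of $T_3$ and $T_1$ are the planes $\nu_{23}t_1+\nu_{31}t_2=(\nu_{23}+\nu_{31})t_3$ and $\nu_{31}t_2+\nu_{12}t_3=(\nu_{31}+\nu_{12})t_1$. Their equality gives the first claim. At $t_i=t_j$ we then have $T_i=t_i$ and $T_k=t_k+(t_i-t_k)/\sigma_k$, which gives the second.
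\end{proof}

In case (H) each edge biquadratic has one line at each of its ends. We call its position the \emph{mark} of the edge at that corner.

\medskip\noindent\textbf{A single quadrilateral.} Put $U=g_\alpha^{-1}u$ and $V=g_\beta^{-1}v$. If the edge $xU$ has marks $c$ and $c'$, its discriminant at $x$ is a multiple of $(x-c)^2(x-c')^2$. By (F1) the edge $xV$ has the same marks, in the same or the opposite order, and the constant factors of the two biquadratics agree up to sign. We apply one M\"obius map to $x,U,V$ to put the mark of $xV$ at $V$ at infinity. We then find $Q$ by integrating (\ref{ode}). Below, $\ell$ and $n$ are nonzero functions of $x,y$.

Suppose that the two marks at $x$ differ. We may take $Q^{xU}\propto U(U-x)$ and $Q^{xV}\propto x(V-x)$. Then
\[
Q=\ell(U-x)(V-x)+nU\qquad\text{or}\qquad Q=\ell(U-x)+nU(V-x).
\]
The first form has coefficients $\ell$ and $x^2\ell$, so it is not affine in $x$. The second is affine in $x$ only if $\ell,n$ are independent of $x$. Then $Q^{Uy}=-nU(\ell+nU)$, and the two marks at $U$ agree.

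So the marks agree at some corner, which for this computation we call $x$. Now $Q^{xU}/Q^{xV}=\mp(U-x)/(V-x)$.

With the minus sign, $Q=\ell(U-x)+n(V-x)$, and $\ell+n$ is a nonzero function of $y$ alone. A M\"obius change of $y$ makes it equal to 1. Then
\begin{equation}\label{typeH}
Q=\ell(U-x)+(1-\ell)(V-x),\qquad Q^{Vy}=-\ell(V,y),\qquad Q^{Uy}=\ell(U,y)-1.
\end{equation}
The marks agree at all four corners.

With the plus sign, a M\"obius change of $y$ gives $Q=UV-x(U+V)+n_1(y)x+n_0(y)$, and $Q^{Uy}=-U^2+n_1U+n_0$. This must factor as in (H), so an affine change of $y$ makes it $(U-c)(y-U)$. Hence
\begin{equation}\label{typeD}
Q=(U-x)(V-x)+(x-c)(y-x).
\end{equation}
The slanted components are $U=x$, $V=x$, $y=U$ and $y=V$. The marks agree at $x$ and $y$, and differ at $U$ and $V$.

\medskip\noindent\textbf{Exclusion of (\ref{typeD}).} Lemma \ref{lax}(b) gives the following rule. If the marks of a face agree at a vertex, then the other two faces at that vertex have equal marks on the edges they share with it.

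Suppose first that the marks of $Q$ agree at $x$ and $y$. Take $x_3=g_3x$, with $x,x_1,x_2$ generic. By (\ref{typeD}), the faces $B$ and $C$ give $x_{13}=g_1x_3$ and $x_{23}=g_2x_3$. The face $\bar A$ then gives a definite value of $x_{123}$, independent of $x_1$. But $(x,x_2)$ and $(x_2,x_{23})$ are generic pairs, so $A$ and $\bar B$ make $x_{123}$ a nonconstant function of $x_1$. This is a contradiction.

Suppose instead that the marks agree at $u$ and $v$, and let $c(\alpha,\beta)$ be the mark at $u$. The rule at $x_1$ identifies $c_{13}$ with a mark of $\bar C$, so $c$ does not depend on its first argument. The rule at $x_{12}$ identifies $c_{13}$ and $c_{23}$ with the two different marks of $A$ there. This is again a contradiction.

\medskip\noindent\textbf{The equations (\ref{typeH}).} By the rule, the three faces at each vertex have the same mark. The vertex $x$ shows that the mark of $Q$ at $x$ is constant. The vertices $x_1,x_3,x_{12}$ show that the marks at $u,v,y$ equal it. We move this common mark to infinity.

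By (F1) at $x$ and $u$, we have $g_\alpha^{-1}(\infty)=g_\alpha(\infty)=x_0$, a constant. In (\ref{typeH}), $\ell$ is affine in $y$, equals 0 at $y=g_\alpha g_\beta x$, and equals 1 at $y=g_\beta g_\alpha x$. The equation is therefore
\begin{equation}\label{leg}
\frac{U-x}{V-x}=\frac{y-g_\beta g_\alpha x}{y-g_\alpha g_\beta x},
\end{equation}
where the left side is written in a coordinate in which $x_0$ is at infinity.

If $x_0$ is finite, translate it to 0. Then $g_\alpha x=-a/x$, and (\ref{leg}) reads $(xu+a)(by-ax)=(xv+b)(ay-bx)$. This is H3$_1$.

If $x_0=\infty$, then $g_\alpha x=-\sigma_\alpha x-a$, and (\ref{leg}) reads
\[
y=g_\alpha g_\beta x+\sigma_\alpha\sigma_\beta\,\nu\,\frac{x-V}{U-V},
\]
where $\sigma_\alpha\sigma_\beta\nu=g_\beta g_\alpha x-g_\alpha g_\beta x$ is a nonzero constant. Put $t_i=g_i^{-1}x_i$ and let $x\to\infty$. Then $x_{ik}\sim\sigma_i\sigma_kx\,(1+\nu_{ik}/(t_i-t_k))$, and
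\[
x_{123}\to g_ig_jg_kt_k-\frac{\sigma_i\sigma_j\nu_{ij}(t_i-t_k)(t_j-t_k+\nu_{jk})}{\nu_{ik}(t_j-t_k)-\nu_{jk}(t_i-t_k)}.
\]
The leading homogeneous part in the $t$'s is $-\sigma_1\sigma_2\sigma_3T_k$. Lemma \ref{T} gives $\sigma_\alpha=1$, and (\ref{leg}) becomes H2.

\subsection{Lattice equations of case (S)}

The forms $P_1,P_2$ span a pencil without fixed components. Such a pencil has one of two forms.
\begin{itemize}
\item It has two singular members $(x-c_1)(y-c_1')$ and $(x-c_2)(y-c_2')$. We put $Z_x=\{c_1,c_2\}$, $Z_y=\{c_1',c_2'\}$, and call these divisors \emph{simple}.
\item It has one singular member $(x-c)(y-c')$. We put $Z_x=2c$, $Z_y=2c'$, and call these \emph{double}. When $c=c'=\infty$, the pencil is spanned by 1 and some $y-\kappa x$.
\end{itemize}
The pencil of $R_1,R_2$ defines $Z_u,Z_v$ in the same way. The lines of an edge biquadratic are the divisors $Z$ at its two ends. For $c\in Z_x$, the polynomial $Q|_{x=c}$ is a linear factor in $y$ times a member of the $(u,v)$ pencil. Whenever Lemma \ref{lax}(c) applies, that member is singular. The same holds at the other corners.

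We use the following triples of divisors at vertices of the cube.
\begin{center}
\begin{tabular}{llll}
$x$: & $Z_x^{12},Z_x^{13},Z_x^{23}$ &\quad $x_1$: & $Z_u^{12},Z_u^{13},Z_x^{23}$\\
$x_2$: & $Z_v^{12},Z_u^{23},Z_x^{13}$ &\quad $x_3$: & $Z_v^{13},Z_v^{23},Z_x^{12}$\\
$x_{12}$: & $Z_y^{12},Z_u^{13},Z_u^{23}$ & &
\end{tabular}
\end{center}
By Lemma \ref{lax}(b), a point absent from one member of a triple has the same multiplicity in the other two. So a triple consists of three equal divisors, or is a \emph{triangle} $\{p,q\},\{q,q'\},\{q',p\}$, or is $\{p,q\},\{p,q\},2p$.

\medskip\noindent\textbf{$Z_x$ not constant.} The triple at $x$ is a triangle. The point shared by two of its members can depend only on their common parameter. So $Z_x=\{e_\alpha,e_\beta\}$, with $e$ nonconstant.

At $x_1$, the point $e_3$ is absent from $Z_u^{12}$, so it is a simple point of $Z_u^{13}$. The other points of $Z_u^{12}$ and $Z_u^{13}$ must coincide. Thus $Z_u=\{o_\alpha,e_\beta\}$. Similarly $x_3$ gives $Z_v=\{e_\alpha,o'_\beta\}$, and $x_2$ gives $o'=o$. Finally $x_{12}$ gives $Z_y=\{o_\alpha,o_\beta\}$, so $o$ is nonconstant.

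Apply Lemma \ref{lax}(c) at $x$ with base $A$ and the point $e_3$. The common factor vanishes at a point of $Z_v^{13}\cap Z_v^{23}=\{o_3\}$, so $v-o_\beta$ divides $Q|_{x=e_\beta}$. Likewise, base $C$ at $x$ shows that $u-o_\alpha$ divides $Q|_{x=e_\alpha}$. Base $\bar A$ at $x_{123}$ shows that $u-e_\beta$ divides $Q|_{y=o_\beta}$. Hence
\[
Q=(x-e_\beta)(u-o_\alpha)(v-e_\alpha)(y-o_\beta)-c(\alpha,\beta)(x-e_\alpha)(u-e_\beta)(v-o_\beta)(y-o_\alpha).
\]
Now put $x_2=o_2$. The faces $A,C,\bar C$ give $x_{12}=x_{23}=x_{123}=o_2$, and then $\bar B$ gives $c_{13}=1$. This is (\ref{hiet}).

\medskip\noindent\textbf{$Z_x$ constant.} A fixed point lies in both of $Z_u^{12},Z_u^{13}$ or in neither, so the triple at $x_1$ is not a triangle. The same holds at $x_3$. There are two alternatives. Either $Z_u=Z_v=Z_x$, and then $x_{12}$ gives $Z_y=Z_x$. Or $Z_x=2p$, $Z_u=\{p,q_\alpha\}$ and $Z_v=\{p,q'_\beta\}$.

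We exclude the second alternative. The vertex $x_2$ gives $q'=q$. The vertex $x_{12}$ shows that $q$ is constant and that $Z_y$ is $2p$ or $2q$. By Lemma \ref{lax}(c) at $x_1$ and $x_3$, both $Q|_{u=q}$ and $Q|_{v=q}$ are divisible by the unique singular member of the $(x,y)$ pencil. If $Z_y=2q$, the lemma at $x_{12}$ says the same of $Q|_{u=p}$, and $Q$ is reducible.

So $Z_y=2p$. Take $p=\infty$ and $q=0$. The $(u,v)$ pencil cannot be spanned by $u$ and $v$, since $Q$ would again be reducible. It is thus spanned by $uv$ and 1, and the equation is $y=\kappa x+c+\mu/(uv)$. Then $\bar A$ gives $x_{123}$ two distinct finite poles in $x_3$. This contradicts the following observation, which we use again below:
\begin{equation}\label{mob}
x_{123}\text{ is a M\"obius function of each }x_k.
\end{equation}
It holds because $x_{123}$ can be computed from a face in which $x_k$ enters through only one argument.

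In the remaining case all four divisors equal one constant divisor $Z$. By Lemmas \ref{split} and \ref{tet}, the tetrahedron property then holds whenever $Q^{xy}$ has a slanted component.

\medskip\noindent\textbf{$Z=2\infty$.} Either the equation is linear, or it is
\[
(y-\kappa x-c)(u-\kappa'v-c')=\mu\ne0.
\]
In the second case $Q^{xy}$ is slanted, so $x_{123}$ is independent of $x$. The faces $\bar A$ and $\bar C$ give $\kappa_{13}=\kappa'_{12}\kappa_{23}$ and $\kappa_{12}=\kappa'_{23}\kappa_{13}$. So $\kappa'=n_\alpha/n_\beta$ and $\kappa=\sigma n_\alpha n_\beta$, with $\sigma$ constant. Putting $t_i=x_i/n_i$ and renaming coefficients, we have
\[
x_{ij}=\sigma n_in_jx+c_{ij}+\frac{n_in_j\nu_{ij}}{t_i-t_j-c'_{ij}},
\]
with $c_{ij}$ symmetric and $\nu_{ij},c'_{ij}$ antisymmetric in the indices.

The denominator in the $k$-th expression for $x_{123}$ is
\[
\gamma_k+\frac{n_k\nu_{ik}}{t_i-t_k-c'_{ik}}-\frac{n_k\nu_{jk}}{t_j-t_k-c'_{jk}},\qquad \gamma_k=\frac{c_{ik}}{n_i}-\frac{c_{jk}}{n_j}-c'_{ij}.
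\]
If $\gamma_k\ne0$, it has two finite zeros in $t_k$, counted with multiplicity, contrary to (\ref{mob}). So $\gamma_k=0$. The leading homogeneous part of $x_{123}$ is then $\sigma n_1n_2n_3T_k$, with $\sigma_k=\sigma n_k^2$.

By Lemma \ref{T} we may take $n=\sigma=1$ and $\nu=b-a$. The equations $\gamma_3=\gamma_1=0$ give $c'=s-t$ and $c=s+t$ for a suitable function $s(\alpha)$. This is B1.

\medskip\noindent\textbf{$Z=\{0,\infty\}$.} The equation is $yx^\epsilon=m(uv^{\epsilon'})$, with $\epsilon,\epsilon'=\pm1$ and $m$ M\"obius. If $m$ preserves $\{0,\infty\}$, the equation is monomial. Otherwise $Q^{xy}$ has a slanted component. Then $x_{13}x_{23}^{\epsilon'}$ is independent of $x$, so $\epsilon'=-1$. With $m_{ji}(w)=m_{ij}(1/w)$,
\[
x_{123}=x_k^{-\epsilon}\,m_{ij}(W_k),\qquad W_k=\frac{m_{ik}(x_i/x_k)}{m_{jk}(x_j/x_k)}.
\]
Put $P=m(\infty)$ and $P'=m(0)$. Let $N$ and $N'$ be the zero and the pole of the function $m(w)^\epsilon$.

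Suppose that $P\in\{0,\infty\}$, so that $P'\in\CC^*$. Then $W_3$ is M\"obius in $x_3$, and its value at $x_3=0$ depends on $x_1/x_2$. So (\ref{mob}) forces $N'_{12}=W_3|_{x_3=\infty}\in\CC^*$. In the same way $N_{23}=W_1|_{x_1=0}\in\CC^*$. But one of $N,N'$ is $\infty$, a contradiction. The case $P'\in\{0,\infty\}$ follows by reversal.

Hence $P,P'\in\CC^*$, and $W_k$ has degree two in $x_k$. Now (\ref{mob}) requires $W_k=N_{ij}$ at $x_k=0$, and $W_k=N'_{ij}$ at $x_k=\infty$. In particular,
\[
N_{12}=\frac{P_{13}}{P_{23}},\quad N'_{12}=\frac{P'_{13}}{P'_{23}},\quad N_{23}=\frac{P'_{12}}{P'_{13}},\quad N'_{23}=\frac{P_{12}}{P_{13}},\quad N_{13}=\frac{P_{12}}{P'_{23}}.
\]
Separation of variables gives $N=n_\alpha/n_\beta$, $N'=n'_\alpha/n'_\beta$, $P=n_\alpha n'_\beta$ and $P'=n'_\alpha n_\beta$.

If $\epsilon=1$, then $m=P(w-N)/(w-N')$, and $m(0)=P'$ gives $N^2=N'^2$. This makes $n/n'$ constant, so $N=N'$, which is impossible. So $\epsilon=-1$ and $m=P(w-N')/(w-N)$, that is,
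\[
y\,(u/n_\alpha-v/n_\beta)=x\,(n'_\beta u-n'_\alpha v).
\]
With $n=as$ and $n'=s/a$, this is B2.

\subsection{Linear and monomial equations}\label{lin}

\textbf{Linear equations.} Write $x_{ij}=p_{ij}x_i+p_{ji}x_j+r_{ij}x+d_{ij}$. Thus $p_{ij}=p(\alpha_i,\alpha_j)$ and $p_{ji}=q(\alpha_i,\alpha_j)$ for $i<j$, where $p,q$ are the coefficients of $u,v$. Equating the coefficients of $x_k$ in $x_{123}$ gives
\begin{equation}\label{lincond}
(p_{ki}-p_{ji})(p_{kj}-p_{ij})=\Delta_{ij},\qquad \Delta_{ij}:=r_{ij}+p_{ij}p_{ji}.
\end{equation}
Given (\ref{lincond}), the coefficient of $x$ is $-p_{12}p_{23}p_{31}-p_{21}p_{32}p_{13}$ in all three expressions. So (\ref{lincond}) is necessary and sufficient for the homogeneous equation to be consistent.

If $\Delta\equiv0$, then two of $p_{21}-p_{31}$, $p_{32}-p_{12}$, $p_{13}-p_{23}$ vanish identically. The vanishing of the second implies that of the other two. So (\ref{lincond}) holds exactly when $q=q_\alpha$ and $p=p_\beta$, which is L2.

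If $\Delta\not\equiv0$, the dispersion relation $(\tau_i-p_{ji})(\tau_j-p_{ij})=\Delta_{ij}$ defines a M\"obius map $\tau_j=M_{ij}(\tau_i)$. Condition (\ref{lincond}) says that $M_{23}M_{12}$ and $M_{13}$ agree at the three distinct points $\infty,p_{21},p_{31}$. Hence $M(\alpha,\beta)=\rho_\beta\rho_\alpha^{-1}$ for a family of M\"obius maps $\rho_\alpha$. Conversely, any such $M$ satisfies (\ref{lincond}). Writing $\rho_\alpha(k)=[\eta_\alpha,k]/[\xi_\alpha,k]$ for $k\in\PP^1$ gives L1.

The constant terms are consistent if and only if
\begin{align*}
(1-p_{13})d_{12}-(1-p_{12})d_{13}+(p_{21}-p_{31})d_{23}&=0,\\
(1-p_{23})d_{12}+(p_{12}-p_{32})d_{13}-(1-p_{21})d_{23}&=0.
\end{align*}
Put $E=1-p-q-r$. Translating the field shows that $d=E$ is a solution. By (\ref{lincond}), the minor of the last two columns is $E_{12}$. So if $E\not\equiv0$, then $d/E$ is constant, and a translation removes $d$.

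If $E\equiv0$, constants solve the homogeneous equation. If also $p\not\equiv1$, fix $\alpha_3$ and put $s_i=d_{i3}/(1-p_{i3})$. The relation $E_{13}=0$ and (\ref{lincond}) give $(1-p_{21})(1-p_{13})=(p_{31}-p_{21})(1-p_{23})$. The first equation then reads
\[
d_{12}=(1-p_{12})s_1+(1-p_{21})s_2,
\]
which is the twist $Q^+$. The case $q\not\equiv1$ follows by reversal. If $p\equiv q\equiv1$, both equations are empty, and we have L3.

\medskip\noindent\textbf{Monomial equations.} Let $y=c\,u^mv^nx^l$. The exponents obey (\ref{lincond}) with $p=m$, $q=n$ and $r=l$, so they are consistent exactly when $l=-mn$. The constant factors are consistent exactly when
\[
c_{12}c_{13}^mc_{23}^n=c_{13}c_{12}^mc_{23}^n=c_{23}c_{12}^mc_{13}^n,
\]
that is, when $(c_{12}/c_{13})^{1-m}=(c_{13}/c_{23})^{1-n}=1$. By analyticity these are the conditions in (v). Together with Propositions \ref{higher} and \ref{three}, this completes the proof of the theorem.

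\section{Discussion}\label{discussion}\label{disc}

The equations (iii)--(v) are linearizable: for (iii) see \cite{RJGT}, and for (v) take logarithms. The theorem therefore explains the three ABS assumptions. \emph{A consistent rational equation that is not linearizable is affine in each field, has the tetrahedron property, and is a twist of an equation with the symmetry of the square.} It also depends on at most two parameters per edge.

The theorem corrects \cite{F}, where B1 and B2 are stated to be the only additions to the ABS list under assumptions $1$, $2'$ and $3$. Take $a(\alpha)$ even. Take $s(\alpha)$ odd in B3, and $s(-\alpha)=1/s(\alpha)$ in B4 and B5. All three equations then satisfy those assumptions, once B4 is divided by $st$. For example,
\[
Q=\alpha^2(x-v+\beta)(u-y+\beta)-\beta^2(x-u+\alpha)(v-y+\alpha)
\]
obeys $Q(u,x,y,v;-\alpha,\beta)=Q(x,u,v,y;\alpha,\beta)=-Q(x,v,u,y;\beta,\alpha)$.

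For B3, B4 and B5 the biquadratic $Q^{xu}$ is a multiple of $(u-x-s)^2-\delta a^2$, $(u-sx)^2$ and $(u-asx)(u-sx/a)$ respectively. When $s$ is nonconstant these are not symmetric in $x,u$. The biquadratics of B1, B2 and the ABS equations are symmetric, and a common M\"obius transformation preserves this. So the three families are inequivalent to all members of Field's list. The gap lies in the second lemma of \cite[section 4]{F}. There the quotient of the biquadratics for $\alpha$ and $-\alpha$ is found to be independent of $\beta$ and is then treated as a constant, although it can depend on the fields.

We do not claim that the individual equations are new. B1 and B2 are from \cite{F}. The relation between the Nijhoff-Quispel-Capel equation and Q3$_0$ is described in \cite{NAH}, and the scaling gauge that produces B5 appears in \cite{H19}. Atkinson \cite{A} showed that every linear quadrilateral equation lies in one of two consistent families. The equation $xy=c\,uv$ with an arbitrary $c(\alpha,\beta)$ occurs in \cite{H19}.

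\section{Conclusion}

All rational equations $y=f(x,u,v;\alpha,\beta)$ that are consistent around the cube have been determined, near generic values of the parameters. Those of types (i) and (ii) are arranged by discriminant in table \ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Discriminant $r(x)$ & ABS \cite{ABS1} & Field \cite{F} & Remaining families\\\hline
$0$ & Q1$_0$, A1$_0$, H1 & B1 & B3$_{\delta=0}$, B4\\\hline
$1$ & Q1$_1$, A1$_1$, H2 & & B3$_{\delta=1}$\\\hline
$x$ & Q2 & & \\\hline
$x^2$ & Q3$_0$, A2, H3$_\delta$ & B2 & B5\\\hline
$x^2-1$ & Q3$_1$ & & \\\hline
$(x^2-1)(k^2x^2-1)$ & Q4 & & \\\hline
\end{tabular}
\caption{\label{tab}The consistent rational lattice equations other than the linearizable equations (iii)--(v).}
\end{center}
\end{table}

Two restrictions remain. We have used one function $f$ on all faces, so the mixed systems of \cite{B,H19} are outside the theorem. We have also required $y$ to be single-valued. Consistent equations that determine $y$ only as a multivalued algebraic function exist \cite{KN,AN}, and their classification is not addressed here.

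\end{document}
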